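\documentclass[10pt,a4paper,fleqn]{article}

\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}_1}
\newcommand{\cP}{\mathcal{P}_1}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathds{1}}
\newcommand{\de}{\mathrm{\,d}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\newcommand{\inw}{\rightsquigarrow}
\DeclareMathOperator{\eCov}{eCov}
\DeclareMathOperator{\eCor}{eCor}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
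\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The earth mover's correlation \\ of the bivariate normal distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The earth mover's correlation of M\'ori and Sz\'ekely is the normalized \(1\)-Wasserstein distance, in the Manhattan metric, between a joint law and the product of its marginals. For the bivariate normal distribution only bounds were known, and Catalano and Lavenant recorded the lack of a formula. We find the formula for all parameters. For equal variances and correlation \(\rho\), the value is \(1-\sqrt{1-|\rho|}\). For unequal variances there are two regimes, and in one of them no jointly normal coupling is optimal. More generally, we compute the distance between any two bivariate normal laws with the same marginals. The proof splits the transport into conditionally comonotone pieces, each of which is optimal because its conditional distribution functions cross along a \(1\)-Lipschitz curve. The same argument shows that the earth mover's correlation equals Spearman's footrule for Gaussian copulas with \(\rho\ge0\) and for all Archimedean copulas with a completely monotone generator.
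\end{abstract}

\section{Introduction}\label{sec:intro}

The cost of transporting a joint law to the product of its marginals is the basis of several dependence coefficients; see \cite{MS20,MoSe22,NSM25,CL25}. One of the first is the earth mover's correlation of M\'ori and Sz\'ekely \cite{MS20}. To interpret such a coefficient, one needs its value for a bivariate normal vector, since this value relates it to Pearson's correlation \(\rho\). For unit variances, M\'ori and Sz\'ekely \cite[Theorem~3.5]{MS20} proved
\begin{align}\label{eq:MSbounds}
 \bigl|1-\sqrt{1-\rho}\,\bigr|\le \eCor(X,Y)\le\sqrt{1-\sqrt{1-\rho^2}} .
\end{align}
The exact value has remained open. In their survey, Catalano and Lavenant \cite[Section~5]{CL25} point out that no analytical expression is known, and they work with the bounds \eqref{eq:MSbounds} instead.

Theorem~\ref{thm:main} solves this problem for all variances and correlations. It is a case of Theorem~\ref{thm:pairs}, which gives the distance between two normal laws with common marginals. Theorem~\ref{thm:factor} and Corollary~\ref{cor:footrule} cover large nonparametric classes of distributions, and Corollary~\ref{cor:plan} describes optimal couplings.

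\subsection{Main results}

Let \(\cP\) be the set of laws on \(\R^2\) with finite first moments. For \(P,Q\in\cP\), put
\begin{align}\label{eq:defW}
 \cW(P,Q):=\inf_{\substack{(X',Y')\sim P\\ (X,Y)\sim Q}}\E\bigl[|X-X'|+|Y-Y'|\bigr].
\end{align}
Let \(X,Y\) be integrable and nonconstant, and let \((\tilde X,\tilde Y)\) be an independent copy of \((X,Y)\). The \emph{earth mover's covariance} and the \emph{earth mover's correlation} are
\begin{align*}
 \eCov(X,Y):=\cW\bigl(P_X\otimes P_Y,P_{(X,Y)}\bigr),\qquad
 \eCor(X,Y):=\frac{\eCov(X,Y)}{\min\{\E|X-\tilde X|,\E|Y-\tilde Y|\}} .
\end{align*}

\begin{theorem}[Earth mover's correlation of a normal vector]\label{thm:main}
Let \((X,Y)\) be bivariate normal with positive variances and correlation \(\rho\). Let \(\kappa\ge1\) be the ratio of the larger to the smaller standard deviation, and put \(\rho_\kappa:=2\kappa/(1+\kappa^2)\). Then
\begin{align}\label{eq:main}
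 \eCor(X,Y)=
 \begin{cases}
  \dfrac{\sqrt{1+\kappa^2}-\sqrt{1+\kappa^2-2\kappa|\rho|}}{\sqrt2}, & |\rho|\le\rho_\kappa,\\[3mm]
  \sqrt{1-\sqrt{1-\rho^2}}, & |\rho|\ge\rho_\kappa.
 \end{cases}
\end{align}
In particular, \(\eCor(X,Y)=1-\sqrt{1-|\rho|}\) if the variances are equal.
\end{theorem}

The reference law does not have to be a product.

\begin{theorem}[Normal laws with common marginals]\label{thm:pairs}
Let \(b\in\R^2\), and let \(\Sigma,\Sigma'\) be \(2\times2\) covariance matrices with the same diagonal. Then
\begin{align}\label{eq:pairs}
 \cW\bigl(\cN(b,\Sigma),\cN(b,\Sigma')\bigr)
 =\sqrt{\frac2\pi}\,\max_{\xi\in[-1,1]^2}\Bigl|\sqrt{\xi^\top\Sigma\,\xi}-\sqrt{\xi^\top\Sigma'\xi}\,\Bigr| .
\end{align}
\end{theorem}

The central step of the proof does not use normality. A random variable is \emph{symmetric unimodal} if it has the law of \(RU\), where \(R\ge0\) and \(U\sim\cU(-1,1)\) are independent. By Khintchine's theorem this is the usual notion; see \cite[Chapter~1]{DJ88}. It includes every centered normal variable and the constant \(0\).

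\begin{theorem}[Factor models]\label{thm:factor}
Let \(X,Y\) be integrable, with joint distribution function \(H\) and marginal distribution functions \(F,G\). Suppose that, for some real random variable \(\Theta\), one of the following holds.
\begin{enumerate}[label=(\roman*)]
 \item \(X=\Theta+\varepsilon_1\) and \(Y=\Theta+\varepsilon_2\), where \(\Theta,\varepsilon_1,\varepsilon_2\) are independent and \(\varepsilon_1,\varepsilon_2\) are symmetric unimodal.
 \item Given \(\Theta=\theta\), the variables \(X\) and \(Y\) are independent with the same density \(p_\theta\) with respect to a fixed measure, and
 \begin{align}\label{eq:mlr}
  p_\theta(x)\,p_{\theta'}(x')\ge p_\theta(x')\,p_{\theta'}(x)\qquad\text{for all }\theta<\theta',\ x<x'.
 \end{align}
\end{enumerate}
Then
\begin{align}\label{eq:factor}
 \eCov(X,Y)=\E|X-\tilde Y|-\E|X-Y|=2\int_\R\bigl(H(t,t)-F(t)G(t)\bigr)\de t .
\end{align}
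\end{theorem}

In (i), the two errors may have different laws, and no shape assumption is made on \(\Theta\). For copulas, we obtain a classical rank coefficient.

\begin{corollary}\label{cor:footrule}
Let \(C\) be a Gaussian copula with parameter \(\rho\ge0\), or let \(C(u,v)=\psi(\psi^{-1}(u)+\psi^{-1}(v))\), where \(\psi\) is the Laplace transform of a positive random variable. If \((X,Y)\) has copula \(C\) and both marginals have the same nondegenerate distribution function \(F\) with finite mean, then
\begin{align*}
 \eCor(X,Y)=\frac{\int_\R\bigl(C(F(t),F(t))-F(t)^2\bigr)\de t}{\int_\R F(t)(1-F(t))\de t}.
\end{align*}
For uniform marginals, this is Spearman's footrule \(6\int_0^1C(t,t)\de t-2\).
\end{corollary}

The corollary includes the positively dependent Clayton, Gumbel, Frank and Joe copulas. With uniform marginals, the Gaussian copula gives \(\frac3\pi\arcsin\frac{1+\rho}{2}-\frac12\). See \cite{GNB10} for background on the footrule.

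\begin{remark}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item
Both bounds in \eqref{eq:MSbounds} occur in \eqref{eq:main}. The lower bound is exact for equal variances and \(\rho\ge0\). The upper bound is exact once the variances are far enough apart. In that regime, \(\eCov\) is the mean \(1\)-Wasserstein distance between the conditional and the unconditional law of the variable with smaller variance, the quantity studied by Wiesel \cite{Wie22}. Nies, Staudt and Munk \cite[Theorem~4.13]{NSM25} obtain this conditional quantity as a limit when the weight of one coordinate tends to infinity. For normal laws, the limit is thus reached at a finite, explicit weight.
\item
For the quadratic Euclidean cost, the distance between normal laws is classical \cite{DL82}, and it underlies the coefficients of Mordant and Segers \cite{MoSe22}. There, some jointly normal coupling is always optimal. This fails for \(\cW\); see Corollary~\ref{cor:plan}. The right-hand side of \eqref{eq:pairs} is a max-sliced Wasserstein distance, which in general is only a lower bound. The recent results of Schrott \cite{Sch26} and Ansari \cite{Ans26} answer a different question: for the quadratic cost, they identify the couplings that are farthest from independence.
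\item
Exchangeability and positive dependence do not suffice for \eqref{eq:factor}. Let \((X,Y)\) be uniform on the six points of \(\{1,2,3\}^2\) other than \((1,3),(2,2),(3,1)\). Each variable is stochastically increasing in the other, and \(\E|X-\tilde Y|-\E|X-Y|=\frac89-\frac23=\frac29\). However, the product law puts mass \(\frac13\) at distance \(1\) from the support of \((X,Y)\), so \(\eCov(X,Y)\ge\frac13\).
\end{enumerate}
\end{remark}

\subsection{Sketch of the proof}

Our argument resembles the coupling idea of Ansari \cite{Ans26}. To transport independence to a copula, he fixes a coupling of the first coordinates and joins the second coordinates by conditional comonotonicity. A smoothing kernel restricts the shape of the conditional distribution functions, and a single sign change then controls the cost. In \cite{Ans26}, this gives an upper bound that is valid for all copulas. Our proof has three similar ingredients. Since we need an exact value, the lemmas are different, and they are proved here.

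Suppose that two laws have the same first marginal and that their conditional distribution functions given \(x\) cross once, at \(y=\ell(x)\). If \(\ell\) is \(1\)-Lipschitz, then \(|y-\ell(x)|\) is a Kantorovich potential, and the conditionally comonotone coupling is optimal; see Lemma~\ref{lem:crossing}. For a normal law with standard deviations \(\kappa\) and \(1\) and the product of its marginals, the crossing curve is
\[
 \ell(x)=\frac{\rho}{1-\sqrt{1-\rho^2}}\cdot\frac{x}{\kappa}.
\]
For \(\rho>0\), its slope is at most \(1\) exactly when \(\rho\ge\rho_\kappa\). This explains the second line of \eqref{eq:main}.

For smaller \(\rho\), the curve is too steep, and we split the transport into pieces. In some pieces we condition on \(x\), in the others on \(y\), and in all of them the crossing lies on the diagonal. The pieces then share the potential \(|x-y|\), so their superposition is optimal. To find them in a factor model, we write the difference between the joint law and the product as
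\[
 \E\bigl[\1_{\{\Theta<\Theta'\}}\,(\mu_\Theta-\mu_{\Theta'})\otimes(\nu_\Theta-\nu_{\Theta'})\bigr],
\]
where \(\Theta'\) is an independent copy of \(\Theta\) and \(\mu_\theta,\nu_\theta\) are the conditional laws of \(X,Y\). Smoothing makes the distribution functions of the two differences unimodal, with nested level sets; see Lemma~\ref{lem:smoothing}. Each pair of level sets yields one piece. This proves Theorem~\ref{thm:factor}, and hence \eqref{eq:main} for \(\rho\le1/\kappa\). The remaining range \(1/\kappa<\rho<\rho_\kappa\) is reached by adding one more conditionally comonotone step.

\subsection{Optimal couplings}

In the additive model, the pieces can be assembled by reflections. In the setting of Theorem~\ref{thm:factor}(i), assume that \(\varepsilon_i\) has an even density \(q_i\) that is nonincreasing on \([0,\infty)\). Let \(\Theta'\eqd\Theta\) and \(\Lambda_1,\Lambda_2\sim\cU(0,1)\) be independent of each other and of \((\Theta,\varepsilon_1,\varepsilon_2)\). Put
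\begin{align*}
 X^*:=\begin{cases}X,&\text{if }\Lambda_1\,q_1(X-\Theta)\le q_1(X-\Theta'),\\ \Theta+\Theta'-X,&\text{otherwise},\end{cases}
\end{align*}
and define \(Y^*\) in the same way from \(Y,\Lambda_2,q_2\). Each of \((X,X^*)\) and \((Y,Y^*)\) is the well-known maximal reflection coupling; see, e.g., \cite{BEZ20}. We carry out only the shorter of the two moves:
\begin{align}\label{eq:plan}
 (X',Y'):=\begin{cases}(X^*,Y),&\text{if }|X-X^*|\le|Y-Y^*|,\\ (X,Y^*),&\text{otherwise}.\end{cases}
\end{align}

\begin{corollary}[Optimal couplings]\label{cor:plan}
The pair \((X',Y')\) in \eqref{eq:plan} has law \(P_X\otimes P_Y\), and its coupling with \((X,Y)\) is optimal. Moreover, for a centered normal vector \((X,Y)\) with standard deviations \(\kappa\ge1\) and \(1\) and correlation \(\rho\), the following hold.
\begin{enumerate}[label=(\roman*)]
 \item If \(0<\rho<1/\kappa\), then \eqref{eq:plan} applies with \(\Theta\sim\cN(0,\kappa\rho)\).
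 \item If \(\rho\ge\rho_\kappa\), then \((x,y)\mapsto(x,\rho x/\kappa+\sqrt{1-\rho^2}\,y)\) is an optimal map from \(P_X\otimes P_Y\) to \(P_{(X,Y)}\).
 \item If \(0<\rho<\rho_\kappa\), then no jointly normal coupling of \(P_X\otimes P_Y\) and \(P_{(X,Y)}\) is optimal.
\end{enumerate}
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls duality and introduces transports that move mass towards the diagonal. Section~\ref{sec:crossing} contains the optimality criterion for conditionally comonotone couplings, and Section~\ref{sec:smoothing} decomposes factor models into such couplings. Section~\ref{sec:normal} derives three elementary transports between normal laws. They are combined in Section~\ref{sec:proofs}, where the results stated above are proved.

\section{Preliminaries}\label{sec:prelim}

For a finite signed measure \(\sigma\) on \(\R^2\), we write \(H_\sigma(x,y):=\sigma((-\infty,x]\times(-\infty,y])\). The generalized inverse of a univariate distribution function \(F\) is \(F^{-1}\). The Euclidean norm is denoted by \(\|\cdot\|\).

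\subsection{Duality and quantile couplings}

Let \(\Lip\) be the set of functions \(f\colon\R^2\to\R\) with \(|f(x,y)-f(x',y')|\le|x-x'|+|y-y'|\). For \(P,Q\in\cP\), the infimum in \eqref{eq:defW} is attained, \(\cW\) is a metric, and
\begin{align}\label{eq:KR}
 \cW(P,Q)=\sup_{f\in\Lip}\int f\de(P-Q);
\end{align}
see \cite[Theorems~4.1 and~5.10, Chapter~6]{Vil09}. By truncation and dominated convergence, it is enough to take bounded \(f\) in \eqref{eq:KR}. We also use that
\begin{align}\label{eq:quantile}
 \int_0^1|F^{-1}(v)-G^{-1}(v)|\de v=\int_\R|F(y)-G(y)|\de y
\end{align}
for univariate distribution functions \(F,G\); see \cite{Val74}.

\subsection{Inward transports}

For \(P\in\cP\), put \(m(P):=\int|x-y|\de P(x,y)\). Taking \(f(x,y)=|x-y|\) in \eqref{eq:KR} gives
\begin{align}\label{eq:lower}
 \cW(P,Q)\ge m(P)-m(Q).
\end{align}
Since \(|x-y|=\int_\R(\1_{\{x\le t\}}-\1_{\{y\le t\}})^2\de t\), a law \(P\) with marginal distribution functions \(F,G\) satisfies \(m(P)=\int_\R(F(t)+G(t)-2H_P(t,t))\de t\). Therefore
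\begin{align}\label{eq:diag}
 m(P)-m(Q)=2\int_\R H_{Q-P}(t,t)\de t\qquad\text{if \(P\) and \(Q\) have the same marginals.}
\end{align}

\begin{definition}[Inward transport]
For \(P,Q\in\cP\), we write \(P\inw Q\) if equality holds in \eqref{eq:lower}. A coupling of \((X',Y')\sim P\) and \((X,Y)\sim Q\) is \emph{inward} if, almost surely,
\[
 X'\le X\le Y\le Y'\qquad\text{or}\qquad X'\ge X\ge Y\ge Y'.
\]
\end{definition}

\begin{lemma}[Properties of inward transports]\label{lem:inward}
Let \(P,Q,Q'\in\cP\).
\begin{enumerate}[label=(\roman*)]
 \item \(P\inw Q\) holds if and only if there is an inward coupling. In that case, the optimal couplings are exactly the inward ones.
 \item If \(P\inw Q\) and \(Q\inw Q'\), then \(P\inw Q'\).
 \item The relation \(P\inw Q\) is preserved if the same nondecreasing function is applied to both coordinates, provided the images belong to \(\cP\). It is also preserved if the same independent integrable random variable is added to both coordinates.
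\end{enumerate}
\end{lemma}

\begin{proof}
For any coupling, the random variable
\[
 |X'-X|+|X-Y|+|Y-Y'|-|X'-Y'|
\]
is nonnegative, and it vanishes exactly when the sequence \(X',X,Y,Y'\) is monotone. Its mean is the cost of the coupling minus \(m(P)-m(Q)\). Since an optimal coupling exists, (i) follows. For (ii), the triangle inequality gives \(\cW(P,Q')\le m(P)-m(Q')\), and \eqref{eq:lower} is the reverse inequality. Both operations in (iii) turn an inward coupling into an inward coupling.
\end{proof}

\section{Conditionally comonotone couplings and Lipschitz crossings}\label{sec:crossing}

The conditionally comonotone, or Knothe--Rosenblatt, coupling is always admissible and so bounds \(\cW\) from above. The next lemma gives a condition under which this bound is exact.

\begin{lemma}[Crossing along a \(1\)-Lipschitz curve]\label{lem:crossing}
Let \(P,Q\in\cP\) have the same first marginal \(\mu\). Let \(F_x\) and \(G_x\) be the conditional distribution functions of the second coordinate given the first, under \(P\) and \(Q\) respectively. Suppose that \(\ell\colon\R\to\R\) is \(1\)-Lipschitz and
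\begin{align}\label{eq:crossing}
 \bigl(F_x(y)-G_x(y)\bigr)\bigl(\ell(x)-y\bigr)\ge0\qquad\text{for \(\mu\)-almost all \(x\) and all \(y\).}
\end{align}
Let \(X\sim\mu\) and \(V\sim\cU(0,1)\) be independent. Then the coupling of \((X,F_X^{-1}(V))\) and \((X,G_X^{-1}(V))\) is optimal, and
\[
 \cW(P,Q)=\int|y-\ell(x)|\de(P-Q)(x,y).
\]
In particular, \(P\inw Q\) if \eqref{eq:crossing} holds with \(\ell(x)=x\).
\end{lemma}

\begin{proof}
Every distribution function \(F\) with finite mean satisfies \(\int|y-c|\de F(y)=\int_{-\infty}^cF(y)\de y+\int_c^\infty(1-F(y))\de y\). With \eqref{eq:quantile} and \eqref{eq:crossing}, this gives, for \(\mu\)-almost all \(x\),
\begin{align*}
 \E\bigl|F_x^{-1}(V)-G_x^{-1}(V)\bigr|
 &=\int_{-\infty}^{\ell(x)}(F_x-G_x)(y)\de y+\int_{\ell(x)}^\infty(G_x-F_x)(y)\de y\\
 &=\int|y-\ell(x)|\de(F_x-G_x)(y).
\end{align*}
Integrating over \(x\), we see that the coupling has cost \(\int f\de(P-Q)\), where \(f(x,y):=|y-\ell(x)|\). Since \(f\in\Lip\), this cost is at most \(\cW(P,Q)\) by \eqref{eq:KR}.
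\end{proof}

To superpose such couplings, we work with signed measures. Let \(\cK\) be the class of finite signed measures \(\sigma\) on \(\R^2\) such that \(H_\sigma\ge0\) and
\begin{align}\label{eq:defK}
 -\int f\de\sigma\le2\int_\R H_\sigma(t,t)\de t\qquad\text{for all bounded }f\in\Lip .
\end{align}
For intervals \(I=[a,b]\) and \(J=[c,d]\) of positive length, put
\[
 \sigma_{I,J}:=(\delta_a-\delta_b)\otimes(\delta_c-\delta_d).
\]
These are the elementary mass transfers that increase concordance; see Tchen \cite{Tch80}.

\begin{lemma}[Superposition]\label{lem:superposition}
\leavevmode
\begin{enumerate}[label=(\roman*)]
 \item If \(I\subseteq J\) or \(J\subseteq I\), then \(\sigma_{I,J}\in\cK\).
 \item If \((\sigma_\omega)\) is a measurable family in \(\cK\) with uniformly bounded total variation and \(\eta\) is a finite nonnegative measure, then \(\int\sigma_\omega\de\eta(\omega)\in\cK\).
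 \item If \(P,Q\in\cP\) have the same marginals and \(Q-P\in\cK\), then \(P\inw Q\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function \(H_{\sigma_{I,J}}\) is the indicator of \([a,b)\times[c,d)\), so it is nonnegative. The class \(\cK\) is invariant under exchanging the coordinates, and we may therefore assume \(a\le c<d\le b\). Then \(\sigma_{I,J}=2(Q-P)\) with
\[
 P:=\tfrac12\bigl(\delta_{(a,d)}+\delta_{(b,c)}\bigr),\qquad Q:=\tfrac12\bigl(\delta_{(a,c)}+\delta_{(b,d)}\bigr).
\]
Here \(F_a-G_a=-\1_{[c,d)}\) and \(F_b-G_b=\1_{[c,d)}\), so \eqref{eq:crossing} holds with \(\ell(x)=x\). Lemma~\ref{lem:crossing} gives \(P\inw Q\), and \eqref{eq:defK} follows from \eqref{eq:KR} and \eqref{eq:diag}.

(ii) Integrate \eqref{eq:defK} with respect to \(\eta\), using Fubini's theorem on the left and Tonelli's theorem on the right.

(iii) By \eqref{eq:KR}, \eqref{eq:defK} and \eqref{eq:diag}, we have \(\cW(P,Q)\le m(P)-m(Q)\).
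\end{proof}

\section{Markov smoothing and nested level sets}\label{sec:smoothing}

We call two functions \(\Psi_1,\Psi_2\colon\R\to[0,1]\) \emph{nested} if, for all \(s,t>0\), the sets \(\{\Psi_1>s\}\) and \(\{\Psi_2>t\}\) agree up to Lebesgue null sets with bounded, possibly empty, intervals, one of which contains the other.

Throughout this section, \(X\) and \(Y\) are integrable and conditionally independent given a real random variable \(\Theta\). Their conditional laws given \(\Theta=\theta\) are \(\mu_\theta\) and \(\nu_\theta\). For \(\theta<\theta'\), put
\begin{align}\label{eq:Psi}
 \Psi_1(x):=(\mu_\theta-\mu_{\theta'})((-\infty,x]),\qquad
 \Psi_2(x):=(\nu_\theta-\nu_{\theta'})((-\infty,x]).
\end{align}

\begin{lemma}[Smoothing produces nested functions]\label{lem:smoothing}
Under either assumption of Theorem~\ref{thm:factor}, the functions in \eqref{eq:Psi} are nonnegative and nested for all \(\theta<\theta'\).
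\end{lemma}

\begin{proof}
Both functions tend to \(0\) at \(\pm\infty\), so their level sets are bounded.

Assume (i), and put \(M:=(\theta+\theta')/2\). Then \(\Psi_i(x)=\mathbb P(x-\theta'<\varepsilon_i\le x-\theta)\ge0\). Write \(\varepsilon_i\eqd RU\). Given \(R=r>0\), this probability is the length of \([-r,r]\cap[x-\theta',x-\theta]\) divided by \(2r\). The second interval has fixed length and midpoint \(x-M\), so the probability is a nonincreasing function of \(|x-M|\). Given \(R=0\), it equals \(\1_{[\theta,\theta')}(x)\). After averaging over \(R\), we find that \(\Psi_i\) agrees outside \(\{\theta,\theta'\}\) with a nonincreasing function of \(|x-M|\). Up to null sets, all level sets of \(\Psi_1\) and \(\Psi_2\) are thus intervals with the same midpoint \(M\).

Assume (ii), so that \(\Psi_1=\Psi_2\). By \eqref{eq:mlr}, the difference \(p_\theta-p_{\theta'}\) cannot be negative at a point and positive at a larger point. Hence there is a lower set \(D\subseteq\R\) such that the difference is nonnegative on \(D\) and nonpositive outside \(D\). Its total integral is \(0\). It follows that \(\Psi_1\) is nonnegative, nondecreasing on \(D\), and nonincreasing outside \(D\). Its level sets are therefore intervals, and level sets of a single function are ordered by inclusion.
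\end{proof}

\begin{proposition}[Decomposition of a factor model]\label{prop:factor}
If the functions in \eqref{eq:Psi} are nonnegative and nested for all \(\theta<\theta'\), then \(P_X\otimes P_Y\inw P_{(X,Y)}\).
\end{proposition}

\begin{proof}
Fix \(\theta<\theta'\), and let \(s_0,t_0\in[0,1]\) be the essential suprema of \(\Psi_1,\Psi_2\). For \(0<s<s_0\), the set \(\{\Psi_1>s\}\) agrees up to a null set with a unique interval \(I_s=[a(s),b(s)]\) of positive length. The functions \(a\) and \(b\) are monotone and hence measurable. By Fubini's theorem,
\[
 \Psi_1(x)=\int_0^{s_0}\1_{[a(s),b(s))}(x)\de s\qquad\text{for almost all }x.
\]
Both sides are right-continuous in \(x\), so they agree everywhere. This means that
\[
 \mu_\theta-\mu_{\theta'}=\int_0^{s_0}\bigl(\delta_{a(s)}-\delta_{b(s)}\bigr)\de s .
\]
(This pairing of the endpoints of level sets is familiar from transport on the line with concave costs; see \cite{McC99}.) Define intervals \(J_t\), \(0<t<t_0\), in the same way from \(\Psi_2\). For all \(s\) and \(t\), one of \(I_s,J_t\) contains the other. Lemma~\ref{lem:superposition}(i) and (ii) therefore give
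\[
 (\mu_\theta-\mu_{\theta'})\otimes(\nu_\theta-\nu_{\theta'})=\int_0^{s_0}\!\!\int_0^{t_0}\sigma_{I_s,J_t}\de t\de s\in\cK .
\]

Now let \(\Theta'\) be an independent copy of \(\Theta\). We have \(P_{(X,Y)}=\E[\mu_\Theta\otimes\nu_\Theta]\) and \(P_X\otimes P_Y=\E[\mu_\Theta\otimes\nu_{\Theta'}]\). Consequently,
\begin{align*}
 P_{(X,Y)}-P_X\otimes P_Y
 &=\tfrac12\,\E\bigl[(\mu_\Theta-\mu_{\Theta'})\otimes(\nu_\Theta-\nu_{\Theta'})\bigr]\\
 &=\E\bigl[\1_{\{\Theta<\Theta'\}}(\mu_\Theta-\mu_{\Theta'})\otimes(\nu_\Theta-\nu_{\Theta'})\bigr].
\end{align*}
This measure lies in \(\cK\) by Lemma~\ref{lem:superposition}(ii), and part (iii) of that lemma finishes the proof.
\end{proof}

\section{Construction of transports between normal laws}\label{sec:normal}

Fix \(\kappa\ge1\), and let \(G_1,G_2\) be independent standard normal variables. For \(z=(z_1,z_2)\) with \(z_2>0\), let \(N_z\) be the law of
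\[
 (\kappa G_1,\ z_1G_1+z_2G_2).
\]
If \(\|z\|=1\), then \(N_z\) has standard deviations \(\kappa\) and \(1\) and correlation \(z_1\). Put \(e_a:=(a,0)\) and \(c_0:=\E|G_1|=\sqrt{2/\pi}\). Then
\begin{align}\label{eq:gausspot}
 \int\Bigl|y-\frac{a}{\kappa}x\Bigr|\de N_z(x,y)=c_0\|z-e_a\|,\qquad\text{and in particular}\qquad m(N_z)=c_0\|z-e_\kappa\| .
\end{align}

\begin{proposition}[Three elementary transports]\label{prop:moves}
Let \(z,z'\in\R\times(0,\infty)\).
\begin{enumerate}[label=(\roman*)]
 \item If \(z'\) lies on the segment from \(z\) to \(e_a\) and \(|a|\le\kappa\), then
 \[
  \cW(N_z,N_{z'})=c_0\bigl(\|z-e_a\|-\|z'-e_a\|\bigr)=c_0\|z-z'\| .
 \]
 For \(a=\kappa\), we have \(N_z\inw N_{z'}\).
 \item If \(\|z\|=\|z'\|=1\) and \(0\le z_1\le z_1'\le1/\kappa\), then \(N_z\inw N_{z'}\).
 \item If \(z_1\ge0\), then \(N_{(-z_1,z_2)}\inw N_{(z_1,z_2)}\).
\end{enumerate}
\end{proposition}

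\begin{proof}
(i) Write \(z'=e_a+\tau(z-e_a)\) with \(\tau\in(0,1]\), and put \(\ell(x):=ax/\kappa\). Given that the first coordinate is \(x\), the law of the second coordinate under \(N_{z'}\) is the image of its law under \(N_z\) by the map \(y\mapsto\ell(x)+\tau(y-\ell(x))\). In the notation of Lemma~\ref{lem:crossing}, with \(P=N_z\) and \(Q=N_{z'}\), this reads
\[
 G_x(y)=F_x\bigl(\ell(x)+(y-\ell(x))/\tau\bigr).
\]
Hence \eqref{eq:crossing} holds. Since \(\ell\) is \(1\)-Lipschitz, the claim follows from Lemma~\ref{lem:crossing} and \eqref{eq:gausspot}.

(ii) Let \(Z,\Theta,\varepsilon_1,\varepsilon_2\) be independent centered normal variables with variances
\[
 \kappa z_1,\qquad \kappa(z_1'-z_1),\qquad \kappa^2-\kappa z_1',\qquad 1-\kappa z_1' ,
\]
all of which are nonnegative. Put \(X:=\Theta+\varepsilon_1\) and \(Y:=\Theta+\varepsilon_2\). Lemma~\ref{lem:smoothing} and Proposition~\ref{prop:factor} give \(P_X\otimes P_Y\inw P_{(X,Y)}\). Adding \(Z\) to both coordinates turns these two laws into \(N_z\) and \(N_{z'}\), so Lemma~\ref{lem:inward}(iii) applies.

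(iii) The density of \(N_{(\pm z_1,z_2)}\) has the form \(k(x,y)e^{\pm\beta xy}\), where \(\beta\ge0\) and \(k>0\) is even in each variable. The difference of the two densities is odd in each variable, and thus
\[
 N_{(z_1,z_2)}-N_{(-z_1,z_2)}=\int_0^\infty\!\!\int_0^\infty\sigma_{[-x,x],[-y,y]}\ 2k(x,y)\sinh(\beta xy)\de x\de y .
\]
The weight is nonnegative and integrable, the intervals are concentric, and the two laws have the same marginals. Lemma~\ref{lem:superposition} gives the claim.
\end{proof}

\section{Proofs of Section~\ref{sec:intro}}\label{sec:proofs}

We first combine the three elementary transports.

\begin{lemma}[The two regimes]\label{lem:regimes}
Let \(u,v\) be points of the upper unit semicircle with \(|u_1|<v_1<1\). The line through \(u\) and \(v\) meets the horizontal axis in a point \(e_a\) with \(a>1\), and
\begin{align}\label{eq:regimes}
 \cW(N_u,N_v)=c_0\bigl(\|u-e_{\alpha}\|-\|v-e_{\alpha}\|\bigr),\qquad\text{where }\alpha:=\min\{a,\kappa\}.
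\end{align}
If \(a\le\kappa\), this value equals \(c_0\|u-v\|\). If \(a>\kappa\), then \(N_u\inw N_v\).
\end{lemma}

\begin{proof}
Since \(u_1<v_1\) and \(u_2>v_2>0\), the point \(e_a\) exists, \(v\) lies between \(u\) and \(e_a\), and \(a>v_1>0\). Beyond \(v\), the line runs outside the closed unit disc, so \(a>1\). If \(a\le\kappa\), the claim is Proposition~\ref{prop:moves}(i).

Let \(a>\kappa\). By \eqref{eq:gausspot}, it is enough to prove \(N_u\inw N_v\). For \(z_1<\kappa\), define the slope
\[
 s(z):=\frac{z_2}{\kappa-z_1}.
\]
The map \(x\mapsto(x-u_1)/(x-v_1)\) is strictly decreasing on \((v_1,\infty)\). Hence
\[
 \frac{u_2}{v_2}=\frac{a-u_1}{a-v_1}<\frac{\kappa-u_1}{\kappa-v_1},\qquad\text{that is,}\qquad s(u)<s(v).
\]
We will find a point \(z\) such that
\begin{align}\label{eq:goal}
 N_u\inw N_z,\qquad s(z)=s(v),\qquad z_1\le v_1 .
\end{align}
Then \(v\) lies on the segment from \(z\) to \(e_\kappa\), and Proposition~\ref{prop:moves}(i) and Lemma~\ref{lem:inward}(ii) give \(N_u\inw N_v\).

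\emph{Case 1: \(u_1\ge0\).} Put \(w(t):=(t,\sqrt{1-t^2})\) for \(|t|<1\). The derivative of \(t\mapsto s(w(t))\) has the sign of \(1-\kappa t\). Since \(u_1<v_1\) and \(s(u)<s(v)\), we must have \(u_1<1/\kappa\). With \(t^*:=\min\{v_1,1/\kappa\}\), we get
\[
 s(w(u_1))<s(v)\le s(w(t^*)).
\]
Thus \(s(w(t))=s(v)\) for some \(t\in(u_1,t^*]\). By Proposition~\ref{prop:moves}(ii), the point \(z:=w(t)\) satisfies \eqref{eq:goal}.

\emph{Case 2: \(u_1<0\).} Put \(\bar u:=(|u_1|,u_2)\). If \(s(\bar u)<s(v)\), then \(N_u\inw N_{\bar u}\) by Proposition~\ref{prop:moves}(iii), and the argument of Case~1 applies to \(\bar u\) and \(v\). Suppose instead that \(s(\bar u)\ge s(v)\). For \(0\le t\le|u_1|\), put
\[
 p_\pm(t):=\bigl(\pm t,\ s(u)(\kappa+t)\bigr).
\]
The point \(p_-(t)\) lies on the segment from \(u\) to \(e_\kappa\). Parts (i) and (iii) of Proposition~\ref{prop:moves} give
\[
 N_u\inw N_{p_-(t)}\inw N_{p_+(t)}.
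\]
The continuous function \(t\mapsto s(p_+(t))\) equals \(s(u)<s(v)\) at \(t=0\) and \(s(\bar u)\ge s(v)\) at \(t=|u_1|\). It therefore takes the value \(s(v)\) at some \(t\le|u_1|<v_1\), and \(z:=p_+(t)\) satisfies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coefficient \(\eCor\) is unchanged by translations, by a common rescaling, by exchanging \(X\) and \(Y\), and by replacing \(Y\) with \(-Y\). We may thus assume that \((X,Y)\) is centered, with standard deviations \(\kappa\) and \(1\), and that \(\rho\ge0\). A centered normal law depends continuously in \(\cW\) on its covariance matrix, as one sees by writing it as the law of \(\Sigma^{1/2}(G_1,G_2)^\top\). The two expressions in \eqref{eq:main} both equal \(\sqrt{2/(1+\kappa^2)}\) at \(\rho=\rho_\kappa\). Hence both sides of \eqref{eq:main} are continuous in \(\rho\), and we may assume \(0<\rho<1\).

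Apply Lemma~\ref{lem:regimes} with \(u=(0,1)\) and \(v=(\rho,\sqrt{1-\rho^2})\). Here
\[
 a=\frac{\rho}{1-\sqrt{1-\rho^2}},\qquad\text{and therefore}\qquad \rho=\frac{2a}{1+a^2}.
\]
The map \(x\mapsto2x/(1+x^2)\) is strictly decreasing on \([1,\infty)\), so \(a>\kappa\) if and only if \(\rho<\rho_\kappa\). We obtain
\begin{align}\label{eq:ecov}
 \eCov(X,Y)=
 \begin{cases}
  c_0\bigl(\sqrt{1+\kappa^2}-\sqrt{1+\kappa^2-2\kappa\rho}\,\bigr),&\rho<\rho_\kappa,\\[1mm]
  c_0\sqrt{2-2\sqrt{1-\rho^2}},&\rho\ge\rho_\kappa .
 \end{cases}
\end{align}
Division by \(\E|Y-\tilde Y|=\sqrt2\,c_0\) gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We may take \(b=0\). For \(\xi\in[-1,1]^2\), the functions \(\pm|\xi_1x+\xi_2y|\) belong to \(\Lip\). By \eqref{eq:KR}, the left-hand side of \eqref{eq:pairs} is at least the right-hand side.

If a diagonal entry vanishes, then \(\Sigma=\Sigma'\) and there is nothing more to prove. Otherwise, after rescaling and possibly exchanging the coordinates, the standard deviations are \(\kappa\ge1\) and \(1\). Let \(u_1\) and \(v_1\) be the correlations of \(\Sigma\) and \(\Sigma'\). By exchanging the two matrices and changing the sign of one coordinate, we can arrange that \(|u_1|\le v_1\). Both sides of \eqref{eq:pairs} are continuous in \((u_1,v_1)\), so we may assume \(|u_1|<v_1<1\). By \eqref{eq:regimes} and \eqref{eq:gausspot}, equality is then attained at \(\xi=(-\alpha/\kappa,1)\).
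\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Lemma~\ref{lem:smoothing} and Proposition~\ref{prop:factor} show that \(P_X\otimes P_Y\inw P_{(X,Y)}\), which is the first equality in \eqref{eq:factor}. The second one is \eqref{eq:diag}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:footrule}]
Let \(Q\) be the law with distribution function \(C\), and let \(P\) be the uniform law on \((0,1)^2\). We first check that \(P\inw Q\).

For the Gaussian copula, use Theorem~\ref{thm:factor}(i) with \(\Theta\sim\cN(0,\rho)\) and \(\varepsilon_i\sim\cN(0,1-\rho)\). Then apply the standard normal distribution function to both coordinates, which is allowed by Lemma~\ref{lem:inward}(iii).

In the Archimedean case, let \(\psi(t)=\E e^{-t\Theta}\) with \(\Theta>0\). The function \(B(u):=\exp(-\psi^{-1}(u))\) is a continuous distribution function on \((0,1)\), and
\[
 C(u,v)=\E\bigl[B(u)^\Theta B(v)^\Theta\bigr].
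\]
This is the frailty representation of Marshall and Olkin \cite{MO88}. The conditional densities with respect to \(\mathrm{d}B\) are \(p_\theta=\theta B^{\theta-1}\) on \((0,1)\). They satisfy \eqref{eq:mlr}, so Theorem~\ref{thm:factor}(ii) applies.

Applying \(F^{-1}\) to both coordinates, we obtain \(P_X\otimes P_Y\inw P_{(X,Y)}\) from Lemma~\ref{lem:inward}(iii). The formula now follows from \eqref{eq:diag} and \(\E|X-\tilde X|=2\int_\R F(t)(1-F(t))\de t\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plan}]
Condition on \((\Theta,\Theta')=(\theta,\theta')\). Put \(g:=q_1(\cdot-\theta)\) and \(\tilde g:=q_1(\cdot-\theta')\), and let \(T(x):=\theta+\theta'-x\). The reflection \(T\) exchanges \(g\) and \(\tilde g\). The conditional law of \((X,X^*)\) is the sum of the image of \(\min\{g,\tilde g\}\de x\) under \(x\mapsto(x,x)\) and the image of \((g-\tilde g)_+\de x\) under \(x\mapsto(x,T(x))\). Hence \(X^*\) has conditional density \(\tilde g\), and exchanging \(X\) with \(X^*\) has the same effect on the law as exchanging \(\theta\) with \(\theta'\). The same holds for \((Y,Y^*)\), and the two pairs are conditionally independent. Removing the conditioning, we get
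\[
 (X^*,Y)\sim P_X\otimes P_Y\qquad\text{and}\qquad(X,X^*,Y,Y^*)\eqd(X^*,X,Y^*,Y).
\]
The event \(\{|X-X^*|>|Y-Y^*|\}\) is invariant under this exchange. On it, \((X,Y^*)\) therefore has the same law as \((X^*,Y)\). This proves \((X',Y')\sim P_X\otimes P_Y\).

Suppose that \((X',Y')\ne(X,Y)\). Then \(X^*\ne X\) and \(Y^*\ne Y\). The first inequality implies \(q_1(X-\Theta)>q_1(X-\Theta')\), so \(X\) is closer to \(\Theta\) than to \(\Theta'\). The same is true of \(Y\). Thus \(X\) and \(Y\) lie on the same side of \((\Theta+\Theta')/2\). The rule \eqref{eq:plan} reflects the one that is nearer to this midpoint and keeps the other. The coupling is therefore inward, and it is optimal by Lemma~\ref{lem:inward}(i).

Statement (i) follows by taking normal errors with the positive variances \(\kappa^2-\kappa\rho\) and \(1-\kappa\rho\).

The map in (ii) transports \(P_X\otimes P_Y\) to \(P_{(X,Y)}\) at cost
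\[
 \E\bigl|\rho G_1+(\sqrt{1-\rho^2}-1)G_2\bigr|=c_0\sqrt{2-2\sqrt{1-\rho^2}},
\]
which is optimal by \eqref{eq:ecov}.

For (iii), suppose that \((X',Y',X,Y)\) is a jointly normal optimal coupling. By \eqref{eq:ecov} and \eqref{eq:gausspot}, we have \(P_X\otimes P_Y\inw P_{(X,Y)}\), so the coupling is inward by Lemma~\ref{lem:inward}(i). With \(D:=X'-Y'\), this gives \((X'-X)D\ge0\) and \((Y-Y')D\ge0\) almost surely. A nondegenerate bivariate normal law charges every open quadrant, and \(D\) has positive variance. Hence \(X'-X=sD\) and \(Y-Y'=tD\) for some constants \(s,t\). The linear map \((X',Y')\mapsto(X,Y)\) then has determinant \(1-s-t\), and \(X-Y=(1-s-t)D\). Comparing first the determinants of the covariance matrices and then the variances of the differences, we find
\[
 1-\rho^2=(1-s-t)^2=\frac{1+\kappa^2-2\kappa\rho}{1+\kappa^2}=1-\rho\,\rho_\kappa .
\]
This forces \(\rho\in\{0,\rho_\kappa\}\), a contradiction.
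\end{proof}

\end{document}
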